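\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\mathsf{Law}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Free laws of motion and the algebra of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

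\begin{document}
\maketitle

\begin{abstract}
In synthetic differential geometry, an ordinary differential equation of order $r$ is a rule which prolongs infinitesimal paths of order $r-1$ to paths of order $r$. Lawvere called such rules laws of motion and observed that they form a topos. A solution of a first order law is a morphism out of an interval. In higher order this fails, and the interval must be replaced by its image under a left adjoint. This notion of time is the subject of the last of Lawvere's seven open problems in topos theory.

This paper describes time for every order $r\geq 2$, in the usual smooth and algebraic models of characteristic zero. Among arbitrary spaces we give a cell decomposition and a normal form for its infinitesimal figures. Among microlinear spaces we prove a structure theorem: a law of order at least two forces every formal neighbourhood to be smooth, gives it a canonical linear structure, and makes every morphism linear. Formal laws are therefore the algebras of an explicit endofunctor on vector spaces.

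It follows that microlinear time has the same instants as the interval, but is an infinite dimensional formal manifold at each of them. We give a basis of trees for its tangent spaces, determine all natural operations on states, and show that polynomial differential equations already distinguish these operations.
\end{abstract}

\tableofcontents

\section{Introduction}

Synthetic differential geometry \cite{Kock,MR} treats an infinitesimal path of order $n$ in a space $X$ as a map $D_n\to X$, where $D_n$ is the space of numbers $\delta$ with $\delta^{n+1}=0$. An autonomous differential equation of order $r$ is then a section of the restriction map $X^{D_r}\to X^{D_{r-1}}$. Lawvere \cite{Law97,Law02} called such a section a law of motion and observed that the laws of a fixed order form a topos. The theory was developed by Kock and Reyes \cite{KR98,KR01}.

For first order laws, time is an object of this topos: an interval $U$ carries the vector field $d/dt$, and the morphisms out of $U$ are the solutions. Second order laws behave differently. A morphism from the interval with the law $\ddot t=0$ to the line with the law $\ddot x=f(x,\dot x)$ is a function $\phi$ such that
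\[ c^2\phi''(t)=f(\phi(t),c\phi'(t)) \]
for \emph{every} speed $c$. For free fall, $f=1$, there is no such function. The usual remedy is to pass to the first order law on the space of states; see \cite{CCL} for an abstract treatment. This passage is a functor $\alpha^*$, and it has a left adjoint $\alpha_!$. Thus the solutions are again the morphisms out of a single object, $\alpha_!U$, but that object is no longer the interval.

The last of Lawvere's seven open problems in topos theory \cite{Law09}, entitled ``The algebra of time'', concerns this notion of time. The problem is posed informally, so we state the form in which we solve it: construct $\alpha_!U$ explicitly, determine what kind of space it is and in particular its dimension, and find the natural operations on states. The existence of the adjoint follows from general principles, but we know of no earlier answer to these questions.

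Two bodies of work come close. The first is the algebra of affine connections, which begins with the normal tensors of Veblen and Thomas \cite{VT}; see \cite{Markl,AEMM} for modern accounts. The laws which arise there are sprays, and for sprays the interval itself serves as time. The second is the expansion of solutions in rooted trees \cite{Butcher,HW}, together with its characterization by equivariance in \cite{MMMV}. It allows arbitrary forces, but it presupposes an affine structure and considers only affine maps. A law of motion comes with no affine structure, and its underlying space need not be a manifold.

We answer the questions at two levels. Among arbitrary spaces, $\alpha_!U$ is obtained by attaching infinitesimal cells, and its infinitesimal figures are words in a simple normal form (Theorem \ref{thm:adjoint}). This space is too singular to have a useful dimension. The spaces on which synthetic differential calculus works are the microlinear ones, which include manifolds and their function spaces. We therefore also study the universal microlinear law $\TT(U)$ under $\alpha_!U$. For this object we compute the points and the formal neighbourhood of each point, with its law. In the purely infinitesimal model that is the whole object.

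The main step is to show that a microlinear law of order at least two supplies the missing linear structure itself. Each formal neighbourhood is smooth (Proposition \ref{prop:smooth}) and has coordinates whose Euler vector field is preserved by all morphisms. Morphisms are therefore linear in these coordinates (Proposition \ref{prop:linear}). What remains of the law is a family of operations on the tangent space, subject to a single family of identities. We call the resulting structure a force algebra. At each instant, $\TT(U)$ is the free force algebra on $r-1$ generators. Over the real numbers its dimension is the cardinality of the continuum, and ordinary differential equations on Euclidean spaces detect all of it (Theorem \ref{thm:main} and Corollary \ref{cor:smooth}).

\medskip
\noindent{\bf Organization}

\medskip
Section \ref{sec:laws} fixes the class of models and recalls laws and their states. Section \ref{sec:free} constructs the left adjoint and reduces the study of its microlinear reflection to the infinitesimal model. Section \ref{sec:micro} proves the structure theorem for microlinear laws. Section \ref{sec:time} constructs free force algebras, compares them with polynomial equations, and ends with the description of time.

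\section{Models and laws of motion}\label{sec:laws}

Only a few properties of infinitesimal spaces are needed, and we begin by listing them. Equations written with elements are to be read as equations between generalized elements.

\subsection{Models}

Throughout, $k$ is a field of characteristic zero. A \textbf{Weil algebra} is a finite dimensional commutative $k$-algebra $W=k\oplus\m_W$ in which $\m_W$ is a nilpotent ideal. Weil algebras form a category $\W$.

\begin{definition}
A \textbf{model} is a Grothendieck topos $\E$ with a full and faithful functor $\Spec:\W^{\rm op}\to\E$ such that:
\begin{itemize}
\item $\Spec$ preserves finite products and takes surjections of algebras to monomorphisms;
\item for each $S=\Spec W$, the functors $\E(S,-)$ and $(-)^S$ preserve colimits.
\end{itemize}
The objects $\Spec W$ are called \textbf{infinitesimal}. We write $X(W)=\E(\Spec W,X)$ and call its elements \textbf{infinitesimal figures} of $X$. The elements of $X(k)$ are the \textbf{points}.
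\end{definition}

\begin{example}\leavevmode
\begin{enumerate}[(i)]
\item The \textbf{infinitesimal model} $\I$ is the category of functors $\W\to\mathbf{Set}$, with the Yoneda embedding. In it, $X^{\Spec W}(W')=X(W'\otimes W)$.
\item The Zariski topos over $k$ is a model, as are the Cahiers topos and the Dubuc topos for $k=\R$. In each of their sites the covers of $\Spec W$ split, and the covers of $C\times\Spec W$ come from covers of $C$. See \cite{Kock,MR}.
\end{enumerate}
\end{example}

Put $D_n=\Spec k[\delta]/(\delta^{n+1})$ and $D=D_1$. The union $D_\infty$ of the $D_n$ is a group under addition. For every model there is a functor
\[ \rho:\E\to\I,\qquad (\rho X)(W)=X(W), \]
which preserves limits, colimits, and exponentials by infinitesimal objects.

\begin{definition}
An object $X$ is \textbf{microlinear} if the functor $W\mapsto X^{\Spec W}$ preserves finite connected limits.
\end{definition}

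This is the usual notion, because the limit in $k$-algebras of a finite diagram of Weil algebras is a Weil algebra exactly when the diagram is connected.

Since $k$ is terminal in $\W$, each $X\in\I$ is a coproduct $\coprod_{p\in X(k)}X_p$, where $X_p$ consists of the figures lying over $p$. We call $X_p$ the \textbf{formal neighbourhood} of $p$. Connected limits of sets commute with coproducts, so $X$ is microlinear if and only if each $X_p$ is.

\subsection{Laws and their states}

\begin{definition}
A \textbf{law of order $r$} is an object $X$ with a section $\xi:X^{D_{r-1}}\to X^{D_r}$ of the restriction map. We write $\xi(v,a)$ for $\xi(v)(a)$. A map $f:(X,\xi)\to(Z,\zeta)$ is \textbf{lawful} if $f(\xi(v,a))=\zeta(f\circ v,a)$. Laws and lawful maps form a category $\Law_r(\E)$.
\end{definition}

A first order law is a vector field: a map $\eta:Y\times D\to Y$ with $\eta(y,0)=y$. For the rest of the paper we fix $r\geq 2$ and put
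\[ T=D_{r-1},\qquad A=D_r . \]
The word ``law'' alone means a law of order $r$. The \textbf{states} of a law $X$ form the object $X^T$. Addition maps $D\times T$ into $A$, so the formula
\[ \eta(v,d)(e)=\xi(v,d+e) \]
defines a vector field on $X^T$. This gives the \textbf{states functor}
\[ \alpha^*:\Law_r(\E)\to\Law_1(\E). \]

\begin{definition}
A \textbf{flow} is an object $U$ with an action of $D_\infty$, written $t+a$. It is a first order law by restriction to $D$. A \textbf{motion} of a law $X$ over $U$ is a lawful map $U\to\alpha^*X$. A flow is a \textbf{time domain} if the action map $U(k)\times D_\infty\to\rho U$ is invertible. Its points are then called \textbf{instants}.
\end{definition}

\begin{example}\leavevmode
\begin{enumerate}[(i)]
\item In every model, $D_\infty$ is a time domain with one instant.
\item In the Cahiers and Dubuc toposes, the open intervals are time domains. Manifolds are microlinear, a law on a manifold is a smooth differential equation of order $r$, and a motion is a solution.
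\end{enumerate}
\end{example}

The functors $(-)^T$ and $(-)^A$ preserve limits and colimits. Hence limits and colimits of laws are computed in $\E$. Moreover, $\Law_r(\E)$ is obtained from $\E$ by an inserter and an equifier of accessible functors. It is therefore accessible \cite[2.72, 2.76]{AR}, and so locally presentable.

\section{Free laws}\label{sec:free}

A motion prescribes the prolongation of some states and says nothing about the others. To obtain a law we must adjoin the missing prolongations. This creates new states, so the process has to be repeated. The construction is of the general kind studied in \cite{Kelly80}. In our case no identifications occur after the first step, and this yields a normal form.

\subsection{Partial laws}

\begin{definition}
A \textbf{partial law} is an object $X$, a subobject $P\subseteq X^T$, and a map $\xi:P\times A\to X$ such that $\xi(v,e)=v(e)$ for $e\in T$. A map $f$ from $X$ to a law $(Z,\zeta)$ is \textbf{lawful} if $f(\xi(v,a))=\zeta(f\circ v,a)$ for $v\in P$.
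\end{definition}

Given a partial law $(X_n,P_n,\xi_n)$, let
\[ K_n=(X_n^T\times T)\cup(P_n\times A)\ \subseteq\ X_n^T\times A . \]
Evaluation and $\xi_n$ agree on the intersection $P_n\times T$, so they define a map $K_n\to X_n$. Form the pushout
\begin{equation}\label{eq:cell}
X_{n+1}=X_n\amalg_{K_n}(X_n^T\times A).
\end{equation}
Pushouts of monomorphisms in a topos are monomorphisms, so $X_n\subseteq X_{n+1}$. Put $P_{n+1}=X_n^T$, and let $\xi_{n+1}$ be the second coprojection. This is a partial law which extends $\xi_n$.

\begin{lemma}\label{lem:completion}
For any partial law $(X_0,P_0,\xi_0)$, the union $\overline X=\bigcup_n X_n$ is a law. Every lawful map from $X_0$ to a law extends uniquely to a lawful map on $\overline X$.
\end{lemma}

\begin{proof}
Since $(-)^T$ preserves colimits, $\overline X^{\,T}=\bigcup_n P_n$. The maps $\xi_n$ therefore combine to give a law.

Let $f:X_n\to(Z,\zeta)$ be lawful. A lawful extension to $X_{n+1}$ must be given on $X_n^T\times A$ by $(v,a)\mapsto\zeta(f\circ v,a)$. This map agrees with $f$ on $X_n^T\times T$ because $\zeta$ is a section, and on $P_n\times A$ because $f$ is lawful. So there is exactly one lawful extension to $X_{n+1}$, and the result follows on passing to the union.
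\end{proof}

For a Weil algebra $W$ put $W\langle j\rangle=W[e_1,\dots,e_j]/(e_1^r,\dots,e_j^r)$, so that $X^T(W)=X(W\langle 1\rangle)$.

\begin{lemma}\label{lem:words}
The set $\overline X(W)$ is the disjoint union of $X_0(W)$ and the set of words $(x;a_n,\dots,a_1)$, for $n\geq 1$, in which
\[ x\in X_0(W\langle n\rangle)\setminus P_0(W\langle n-1\rangle),\qquad
a_j\in W\langle j-1\rangle,\qquad a_j^{r+1}=0\neq a_j^r . \]
\end{lemma}

\begin{proof}
Evaluation at $W$ preserves limits and colimits. Applied to \eqref{eq:cell}, it gives
\[ X_{n+1}(W)\setminus X_n(W)\ \cong\ \bigl(X_n(W\langle1\rangle)\setminus P_n(W)\bigr)\times\bigl(A(W)\setminus T(W)\bigr). \]
The second factor is the set of $a\in W$ with $a^{r+1}=0\neq a^r$. For $n\geq1$ we have $P_n(W)=X_{n-1}(W\langle1\rangle)$. By induction on $n$, for all $W$ at once, $X_n(W)\setminus X_{n-1}(W)$ is the set of words of length $n$.
\end{proof}

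The word $(v;a)$ stands for $\xi(v,a)$. Thus the law appends a letter, and a homomorphism of Weil algebras acts letter by letter. A word which violates the conditions is shortened by the rules $(v;a)=v(a)$ for $a^r=0$, and $(v;a)=\xi_0(v,a)$ for $v\in P_0$.

Taking $P_0$ empty gives the \textbf{free law} $L(X_0)$ on an object $X_0$. In the infinitesimal model this describes the whole topos of laws.

\begin{corollary}
$\Law_r(\I)$ is the category of set-valued functors on a category whose objects are the Weil algebras. Its arrows $W\to W'$ are the words $(x;a_n,\dots,a_1)$, for $n\geq0$, with $x:W\to W'\langle n\rangle$ a homomorphism and $a_j\in W'\langle j-1\rangle$ satisfying $a_j^{r+1}=0\neq a_j^r$.
\end{corollary}

\begin{proof}
The laws $L(\Spec W)$ represent the functors $X\mapsto X(W)$, which preserve colimits and jointly reflect isomorphisms. A cocomplete category with such a set of objects is the category of presheaves on them \cite[Theorem 5.26]{Kelly82}. The lawful maps $L(\Spec W')\to L(\Spec W)$ are the elements of $L(\Spec W)(W')$, and Lemma \ref{lem:words} lists these.
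\end{proof}

\subsection{The left adjoint of the states functor}

For a flow $U$, let $U_0$ be the quotient of $U\times A$ by the relations
\[ [t+d,e]=[t,d+e]\qquad (d\in D,\ e\in T). \]
The map $\pi[t,a]=t+a$ is well defined on $U_0$. Hence the map $U\to U_0^T$ which sends $t$ to $e\mapsto[t,e]$ is a monomorphism, with retraction $v\mapsto\pi(v(0))$. We make $U_0$ a partial law by taking $P_0=U$ and $\xi_0(t,a)=[t,a]$.

\begin{theorem}\label{thm:adjoint}
For every flow $U$, the law $\alpha_!U$ is the completion $\overline{U_0}$. That is, lawful maps $\overline{U_0}\to Z$ correspond naturally to motions of $Z$ over $U$. In particular, $\alpha_!U$ is built from $U_0$ by the attachments \eqref{eq:cell}, and its infinitesimal figures are given by Lemma \ref{lem:words}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:completion}, a lawful map $\overline{U_0}\to(Z,\zeta)$ is a map $f:U\times A\to Z$ such that
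\[ f(t+d,e)=f(t,d+e)\quad\text{and}\quad f(t,a)=\zeta(g(t),a), \]
where $g(t)$ is the restriction of $f(t,-)$ to $T$. The second equation determines $f$ from $g$, and allows any $g:U\to Z^T$. The first then reads $g(t+d)(e)=\zeta(g(t),d+e)$, which says that $g$ is a motion.
\end{proof}

\begin{example}\label{ex:raw}
If $W$ is $k$ or $k[\eps]/(\eps^2)$, then every $a\in\m_W$ has square zero. There are no words of positive length, and $[t,a]=[t+a,0]$. So $\alpha_!U$ has exactly the points and tangent vectors of $U$. Its new figures appear only at higher order, and the differences between them are not yet tangent vectors.
\end{example}

\subsection{The microlinear reflection}

A full subcategory of a locally presentable category which is closed under limits and filtered colimits is reflective \cite[Theorem 2.48]{AR}. This applies to the microlinear laws, since the functors $(-)^{\Spec W}$ preserve limits and colimits, and filtered colimits in $\E$ commute with finite limits.

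\begin{definition}
For a flow $U$, \textbf{microlinear time} $\TT(U)$ is the reflection of $\alpha_!U$ into microlinear laws. For an object $X$, we write $\LL(X)$ for the reflection of $L(X)$.
\end{definition}

Thus $\TT(U)$ carries a universal motion, and the motions of any microlinear law $Z$ over $U$ are the lawful maps $\TT(U)\to Z$. The formal neighbourhoods of $\TT(U)$ can be computed in $\I$:

\begin{proposition}\label{prop:change}
In every model there are isomorphisms of laws $\rho\TT(U)\cong\TT(\rho U)$ and $\rho\LL(X)\cong\LL(\rho X)$, compatible with the universal maps.
\end{proposition}

\begin{proof}
Since $\rho$ preserves colimits, it has a right adjoint $\sigma$. For $S$ infinitesimal and $Z\in\I$ we have
\[ \E(Y,(\sigma Z)^S)\cong\I(\rho Y\times S,Z)\cong\E(Y,\sigma(Z^S)). \]
So $\sigma$, like $\rho$, preserves limits and commutes with $(-)^S$, naturally in $S$. Both functors therefore preserve microlinear objects and laws of every order, and both commute with $\alpha^*$.

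Suppose $f:Y\to\sigma Z$ has transpose $g:\rho Y\to Z$. Then $f^S$ has transpose $g^S$, since both correspond to the composite of $g$ with evaluation $\rho(Y^S)\times S\to\rho Y$. Hence, if $Y$ and $Z$ are laws of the same order, $f$ is lawful exactly when $g$ is. For a microlinear law $Z$ in $\I$ we obtain
\begin{align*}
\Law_r(\rho\TT(U),Z)&\cong\Law_r(\TT(U),\sigma Z)\\
&\cong\Law_1(U,\sigma\alpha^*Z)\cong\Law_1(\rho U,\alpha^*Z).
\end{align*}
As $\rho\TT(U)$ is microlinear, this is the universal property of $\TT(\rho U)$. In the same way, $\Law_r(\rho\LL(X),Z)\cong\E(X,\sigma Z)\cong\I(\rho X,Z)$.
\end{proof}

\section{Microlinear laws}\label{sec:micro}

In this section we work in $\I$. A law preserves each formal neighbourhood, because $\xi(v,0)=v(0)$. Every microlinear law is therefore a coproduct of \textbf{formal laws}, by which we mean microlinear laws with exactly one point. We shall classify formal laws and the lawful maps between them.

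\subsection{Formal manifolds}

For a vector space $V$, of any dimension, put
\[ \widehat V(W)=V\otimes\m_W,\qquad \underline V(W)=V\otimes W . \]
Both are microlinear, and we call $\widehat V$ a \textbf{formal manifold}. It is the directed union of the objects $\Spec(\Sym E^*/\Sym^{>n}E^*)$, for $E\subseteq V$ finite dimensional. So a map $f:\widehat V\to\underline{V'}$ is a formal power series $\sum_n f_n$, with $f_n$ homogeneous of degree $n$. Equivalently, it is a linear map $\Sym V\to V'$, evaluated at $\exp x$. The maps $\widehat V\to\widehat{V'}$ are the series without constant term.

The \textbf{order} of a series is the least $n$ with $f_n\neq0$, and $O(n)$ denotes a series of order at least $n$. By polarization, $f_n$ vanishes if $f_n(u)=0$ for all $u\in V$.

The following is standard.

\begin{lemma}\label{lem:embed}
A microlinear object $X\in\I$ with one point is the common zero set, in some $\widehat V$, of a set of scalar power series of order at least two.
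\end{lemma}

\begin{proof}
The functor $X$ preserves pullbacks and the terminal object, so it is a filtered colimit of representables $\Spec W_i$. Hence $X(W)$ is the set of coalgebra maps $W^*\to C$, where $C=\operatorname{colim}W_i^*$ is a connected cocommutative coalgebra. Let $V$ be its space of primitive elements.

We use two facts from \cite[Appendix B]{Quillen}. In characteristic zero, $\Sym V$ is the cofree connected cocommutative coalgebra on $V$. A map of connected coalgebras is injective if it is injective on primitives. A linear retraction $C\to V$ which kills $1$ therefore gives an embedding $C\subseteq\Sym V$ whose image contains $k\oplus V$. Then $X(W)$ consists of those $x\in\widehat V(W)$ with $\exp x\in C\otimes W$. This is the zero set of the annihilator of $C$.
\end{proof}

Every space carries a first order law, namely the zero vector field. In higher order the existence of a law is a strong condition. The next proof uses the lowest order term of an equation, an argument familiar from Cartier's theorem on group schemes and from the $T^1$-lifting theorem \cite{Kawamata}.

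\begin{proposition}\label{prop:smooth}
The underlying object of a formal law is a formal manifold.
\end{proposition}

\begin{proof}
Write $X\subseteq\widehat V$ as in Lemma \ref{lem:embed}, and suppose that not all the equations are zero. Let $f$ be an equation of least order $n\geq2$, and choose $u\in V$ with $f_n(u)\neq0$. Put
\[ W=k[s,\eps,\eps']/(s^{n-1},\eps^2,\eps'^2),\qquad
\theta=s+\eps\delta+\eps'\delta^{r-1}\ \in\ W[\delta]/(\delta^{r+1}). \]
Then
\[ \theta^n=n(n-1)s^{n-2}\eps\eps'\delta^r\neq0,\qquad\theta^{n+1}=0 . \]
Modulo $\delta^r$ we have $\theta^n=0$, so $\theta u$ satisfies every equation and is an element of $X^T(W)$. The law prolongs it to an element $\theta u+\delta^r w$ of $X^A(W)$, for some $w\in V\otimes W$. Thus
\[ 0=f(\theta u+\delta^rw)=\theta^nf_n(u)+\delta^rf'(su)w . \]
The last term vanishes, because $f'=O(n-1)$ and $s^{n-1}=0$. The first term does not vanish, which is a contradiction.
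\end{proof}

\subsection{Normal coordinates}

An element of $\widehat V^T(W)$ is a polynomial
\[ v=x+v_1\delta+\dots+v_{r-1}\delta^{r-1},\qquad x\in\widehat V(W),\quad v_j\in\underline V(W). \]
A law on $\widehat V$ sends it to $v+F(v)\delta^r$, where the \textbf{force} $F$ is an arbitrary map $\widehat V\times\underline V^{\,r-1}\to\underline V$. The domain of $F$ is a coproduct of copies of $\widehat{V^r}$, one for each $\ba\in V^{r-1}$. So a force is an arbitrary family of linear maps
\[ F_\ba:\Sym(V^r)\to V\qquad(\ba\in V^{r-1}), \]
where $F_\ba$ lists the derivatives of $F$ at $(0,\ba)$. For $u\in V$ and $0\leq j<r$ we write $u_{(j)}$ for the copy of $u$ in the summand of $V^r$ belonging to $\delta^j$.

Let $x\in\widehat V(W)$ and $u,w\in\underline V(W)$, and adjoin to $W$ two variables $\eps,\eps'$ of square zero. Define $\Gamma(x)(u,w)$ to be the coefficient of $\eps\eps'$ in $F(x+\eps u\delta+\eps'w\delta^{r-1})$. Explicitly,
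\begin{equation}\label{eq:gamma}
\Gamma(x)(u,w)=\sum_{m\geq0}\frac1{m!}F_0\bigl(x_{(0)}^m\,u_{(1)}\,w_{(r-1)}\bigr).
\end{equation}
This is bilinear in $u$ and $w$, and it transforms as a connection does:

\begin{lemma}\label{lem:transform}
Let $\phi$ be a lawful map between formal manifolds with forces $F$ and $\tilde F$. Then
\[ \tilde\Gamma(\phi(x))\bigl(\phi'(x)u,\phi'(x)w\bigr)=\phi''(x)(u,w)+\phi'(x)\Gamma(x)(u,w). \]
\end{lemma}

\begin{proof}
Let $v=x+\eps u\delta+\eps'w\delta^{r-1}$ and $\tilde v=\phi(x)+\eps\phi'(x)u\,\delta+\eps'\phi'(x)w\,\delta^{r-1}$. Taylor's formula, modulo $\delta^{r+1}$, gives
\[ \phi(v+F(v)\delta^r)=\tilde v+\bigl(\eps\eps'\phi''(x)(u,w)+\phi'(x)F(v)\bigr)\delta^r . \]
Since $\phi$ is lawful, the coefficient of $\delta^r$ is $\tilde F(\tilde v)$. Now compare the coefficients of $\eps\eps'$.
\end{proof}

\begin{definition}
The \textbf{defect} of a force is the series $\Delta(x)=\Gamma(x)(x,x)$. A force, or the corresponding law, is \textbf{normal} if its defect is zero.
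\end{definition}

For a connection this is the classical condition for normal coordinates \cite{VT}. Setting $u=w=x$ in Lemma \ref{lem:transform} gives
\begin{equation}\label{eq:euler}
\tilde\Gamma(\phi)(\phi+\chi,\phi+\chi)=\sum_n n(n-1)\phi_n+\phi'\Delta ,
\end{equation}
where
\[ \chi(x)=\phi'(x)x-\phi(x)=\sum_n(n-1)\phi_n(x). \]

\begin{lemma}\label{lem:normal}
Every law on $\widehat V$ is isomorphic to a normal one.
\end{lemma}

\begin{proof}
Suppose $\Delta=O(n)$ with $n\geq2$; this always holds for $n=2$. Transport the law along an automorphism $\phi={\rm id}+O(n)$. Then $\chi=O(n)$, so the left side of \eqref{eq:euler} is $\tilde\Delta(\phi)+O(n+1)$. Consequently
\begin{equation}\label{eq:step}
\tilde\Delta=n(n-1)\phi_n+\Delta_n+O(n+1).
\end{equation}
The choice $\phi={\rm id}-\Delta_n/(n(n-1))$ gives $\tilde\Delta=O(n+1)$.

Make this choice for $n=2,3,\dots$ in turn. The composites stabilize in each degree and so define an automorphism. For each $n$, this automorphism is the composite of the steps before the $n$th, followed by a map ${\rm id}+O(n)$. By \eqref{eq:step}, the transported law has defect $O(n)$. As $n$ is arbitrary, it is normal.
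\end{proof}

The series $\chi$ measures the failure of $\phi$ to preserve the Euler vector field. That linearity can be tested on this field, or on the vertical lift, without any separate check of addition, is a principle developed for vector bundles in \cite{GR} and for differential bundles in \cite[Section 2.5]{CC}. We need its formal version: $\phi$ is linear exactly when $\chi=0$.

\begin{proposition}\label{prop:linear}
Every lawful map between normal laws is linear.
\end{proposition}

\begin{proof}
Suppose $\chi\neq0$, and let $n\geq2$ be its order. Since $\tilde\Gamma(\phi)(\phi,\phi)=0$ and $\phi=O(1)$, the left side of \eqref{eq:euler} is $O(n+1)$. Since $\Delta=0$, the right side is $n(n-1)\phi_n+O(n+1)$. So $\phi_n=0$, contrary to the choice of $n$.
\end{proof}

\subsection{Force algebras}

By \eqref{eq:gamma}, normality is a linear condition on $F_0$. We can therefore build it into the domain of the force.

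\begin{definition}
For a vector space $V$, let $\Phi(V)$ be the vector space generated by symbols
\[ [\ba;\mu]\qquad(\ba\in V^{r-1},\ \mu\in\Sym(V^r)), \]
which are linear in $\mu$ and satisfy
\begin{equation}\label{eq:relation}
[0;\,u_{(0)}^m\,u_{(1)}\,u_{(r-1)}]=0\qquad(u\in V,\ m\geq0).
\end{equation}
No linearity in $\ba$ is imposed. A linear map $h$ acts by $\Phi(h)[\ba;\mu]=[h\ba;h\mu]$. A \textbf{force algebra} is a vector space $V$ with a linear map $F:\Phi(V)\to V$. A \textbf{homomorphism} is a linear map $h$ with $h\circ F=\tilde F\circ\Phi(h)$.
\end{definition}

\begin{theorem}\label{thm:structure}
The assignment $V\mapsto\widehat V$, with $F_\ba(\mu)=F[\ba;\mu]$, is an equivalence from the category of force algebras to the category of formal laws.
\end{theorem}

\begin{proof}
By \eqref{eq:gamma}, the force algebra structures on $V$ are exactly the normal laws on $\widehat V$. A linear map $h$ is lawful if and only if $h(F(v))=\tilde F(hv)$ for all $v$. On comparing Taylor coefficients at each $(0,\ba)$, this says that $h$ is a homomorphism. So the functor is well defined and faithful. It is full by Proposition \ref{prop:linear}, and essentially surjective by Proposition \ref{prop:smooth} and Lemma \ref{lem:normal}.
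\end{proof}

\begin{example}\leavevmode
\begin{enumerate}[(i)]
\item In any model, the tangent space at a point of a microlinear law is a force algebra, and the derivative of a lawful map is a homomorphism. This follows by applying $\rho$.
\item Let $r=2$. A spray is a law with $F(x+v\delta)=\frac12\Gamma(x)(v,v)$. The components of $F_0$ are then, up to sign, the normal tensors of \cite{VT}, and \eqref{eq:relation} is their symmetry identity. Normality gives $\Gamma(su)(u,u)=0$, so each line $ku$ is a subalgebra with zero force. This explains why one dimensional time suffices for sprays.
\end{enumerate}
\end{example}

\section{The algebra of time}\label{sec:time}

Theorem \ref{thm:structure} turns universal problems about formal laws into problems about algebras for an endofunctor. We first construct the free algebras, then show that polynomial equations separate their elements, and finally identify time.

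\subsection{Free force algebras}

Let $V$ have a totally ordered basis. The monomials in the vectors $b_{(j)}$, for $b$ in this basis, form a basis of $\Sym(V^r)$. Call a monomial \textbf{increasing} if it has the form
\[ (b_1)_{(0)}\cdots(b_{n-2})_{(0)}\,(b_{n-1})_{(1)}\,(b_n)_{(r-1)},\qquad n\geq2,\quad b_1\leq\dots\leq b_n . \]
A symbol $[\ba;\mu]$ with $\mu$ a monomial is \textbf{reduced} unless $\ba=0$ and $\mu$ is increasing.

\begin{lemma}\label{lem:basis}
The reduced symbols form a basis of $\Phi(V)$.
\end{lemma}

\begin{proof}
By polarization, the relations \eqref{eq:relation} span the same space as the following relations, one for each multiset $\{b_1,\dots,b_n\}$ of basis vectors with $n\geq2$:
\[ \sum_{\tau\in S_n}\bigl[0;\,(b_{\tau 1})_{(0)}\cdots(b_{\tau(n-2)})_{(0)}\,(b_{\tau(n-1)})_{(1)}\,(b_{\tau n})_{(r-1)}\bigr]=0 . \]
Different multisets involve disjoint sets of monomials. Each relation contains exactly one increasing monomial, and its coefficient is a positive integer. So the relations eliminate precisely the symbols which are not reduced.
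\end{proof}

The functor $\Phi$ preserves injections, since these split. It also preserves unions of chains, since each symbol and each relation involves finitely many vectors. We may therefore use the free algebra construction of \cite{Adamek}. For a vector space $G$ put
\[ V_0=0,\qquad V_{n+1}=G\oplus\Phi(V_n),\qquad\VV(G)=\bigcup_nV_n . \]
Then $\VV(G)=G\oplus\Phi(\VV(G))$, and the inclusion of the second summand makes $\VV(G)$ a force algebra.

Choose a basis of $G$, and define ordered bases $\B_n$ of $V_n$ recursively. The set $\B_0$ is empty. The set $\B_{n+1}$ consists of the basis of $G$ and the reduced symbols over $\B_n$. It contains $\B_n$, and we give it any total order extending that of $\B_n$. We call the elements of $\B=\bigcup_n\B_n$ \textbf{trees}. The \textbf{branches} of a tree $[\ba;\mu]$ are the finitely many trees which occur in $\mu$ or in the components of $\ba$. The branches of a tree in $\B_{n+1}$ lie in $\B_n$.

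\begin{proposition}\label{prop:free}
$\VV(G)$ is the free force algebra on $G$, and the trees form a basis of it. In $\I$ we have
\[ \LL(\Spec W)\cong\widehat{\VV(\m_W^*)}. \]
\end{proposition}

\begin{proof}
Let $(V,F)$ be a force algebra and $g:G\to V$ a linear map. A homomorphism extending $g$ must restrict on the $V_n$ to the maps defined by $h_0=0$ and $h_{n+1}=(g,F\circ\Phi(h_n))$. By induction $h_{n+1}$ extends $h_n$, and their union is a homomorphism. The statement about trees follows from Lemma \ref{lem:basis}.

A map $\Spec W\to\widehat V$ is an element of $V\otimes\m_W$, that is, a linear map $\m_W^*\to V$. By Theorem \ref{thm:structure}, $\widehat{\VV(\m_W^*)}$ is therefore free on $\Spec W$ among formal laws. A map from an object with one point lands in a single formal neighbourhood, so it is also free among all microlinear laws.
\end{proof}

\subsection{Polynomial laws}

If $E$ is finite dimensional, a polynomial map $H:E^r\to E$ restricts to a force on $\widehat E$. We call this a \textbf{polynomial law}, or a \textbf{polynomial force algebra} when $H$ is normal. The next result shows that polynomial force algebras satisfy no identities beyond those of all force algebras. As in the proof that elementary differentials are independent \cite{Butcher}, we construct an equation with one coordinate for each tree under consideration.

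\begin{proposition}\label{prop:separate}
Let $G$ be finite dimensional. Every finite subset of $\VV(G)$ lies in a finite dimensional subspace $E$ which has a polynomial force algebra structure and a homomorphism $h:\VV(G)\to E$ with $h|_E={\rm id}$.
\end{proposition}

\begin{proof}
Choose a finite set $\mathcal S$ of trees which contains the basis of $G$, is closed under taking branches, and has span $E$ containing the given subset. Let $p:\VV(G)\to E$ be a linear projection. The formula $F_\ba(\mu)=p[\ba;\mu]$ defines a normal force on $\widehat E$.

Let $N$ bound the degrees of the monomials $\mu$ in the trees $[\ba;\mu]\in\mathcal S$. Let $\Lambda\subseteq E^r$ consist of the origin and the points $(0,\ba)$ for these trees. By the Chinese remainder theorem there is a polynomial map $H_1:E^r\to E$ which has the same derivatives as $F$, up to order $N+2$, at each point of $\Lambda$.

The component $\Delta_n$ of the defect of a force depends only on its derivatives of order $n$ at the origin. Hence the defect of $H_1$ is a finite sum $\sum_{n\geq N+3}\beta_n(x,\dots,x)$, with $\beta_n$ symmetric and $n$-linear. Put
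\[ H_2(x,v_1,\dots,v_{r-1})=c\sum_{n\geq N+3}\beta_n(x,\dots,x,v_1,v_{r-1}), \]
where $c=\frac12$ if $r=2$ and $c=1$ otherwise. Then $H_2$ has the same defect as $H_1$. It has order at least $N+1$ in $x$, so its derivatives up to order $N$ vanish on $\Lambda$. Thus $H=H_1-H_2$ is normal and agrees with $F$ up to order $N$ on $\Lambda$.

Let $h:\VV(G)\to(E,H)$ be the homomorphism which extends the inclusion of $G$. If $b=[\ba;\mu]\in\mathcal S$ and $h$ fixes the branches of $b$, then
\[ h(b)=H_{h\ba}(h\mu)=H_\ba(\mu)=F_\ba(\mu)=p(b)=b . \]
By induction $h$ fixes $\mathcal S$, and hence $E$.
\end{proof}

\subsection{Higher order time}

It remains to relate motions to initial states. The following is a case of the formal existence and uniqueness theorem of \cite[Section 1]{KR01}. We include the calculation in coordinates.

\begin{lemma}\label{lem:cauchy}
For a microlinear law $X$ in $\I$, evaluation at $0$ is a bijection from the motions of $X$ over $D_\infty$ to $X^T(k)$. Hence $\TT(D_\infty)\cong\LL(T)$ in $\I$.
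\end{lemma}

\begin{proof}
By Proposition \ref{prop:smooth} we may take $X=\widehat V$. A map $g:D_\infty\to X^T$ is a list of power series $v_0,\dots,v_{r-1}\in V[[t]]$ with $v_0(0)=0$. Expanding $g(t+d)(e)=\xi(g(t),d+e)$ shows that $g$ is a motion exactly when
\[ \dot v_j=(j+1)v_{j+1}\quad(j<r-1),\qquad\dot v_{r-1}=rF(v_0,\dots,v_{r-1}). \]
For any initial values, these equations determine the remaining coefficients recursively and uniquely.
\end{proof}

Let $\VV_r$ be the free force algebra on a vector space with basis $g_1,\dots,g_{r-1}$. The polynomial $g_1\delta+\dots+g_{r-1}\delta^{r-1}$ is the \textbf{generic state} of $\widehat{\VV_r}$.

\begin{example}
Let $r=2$ and $g=g_1$. Besides the velocity $g$, the trees include the force at rest $[0;1]$, and the force $[cg;1]$ at each rescaled velocity. These vectors may themselves be used as velocities, giving trees such as $[g+[0;1];1]$. The motion with generic initial state begins
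\[ x(t)=tg+t^2[g;1]+\frac{t^3}{3}\Bigl([g;g_{(0)}]+2\bigl[g;[g;1]_{(1)}\bigr]\Bigr)+\cdots . \]
Its coefficients involve only trees with $\ba=g$ throughout. These are the trees of \cite{HW}, taken in normal coordinates. The other trees record the response of the law to velocities which the motion does not have.
\end{example}

A \textbf{natural operation} from $W$-figures to $W'$-figures is a family of functions $X(W)\to X(W')$, one for each microlinear law $X$, which commutes with lawful maps. When $\Spec W=\Spec W'=T$ we speak of an operation on states.

\begin{theorem}\label{thm:main}
Let $\E$ be any model, let $r\geq2$, and let $U$ be a time domain.
\begin{enumerate}[(i)]
\item There is an isomorphism of laws
\[ \rho\TT(U)\cong\coprod_{t\in U(k)}\widehat{\VV_r} \]
under which the universal motion has the generic state at each instant. Thus the points of $\TT(U)$ are the instants of $U$, and each formal neighbourhood is a formal manifold. Each tangent space has the trees as a basis, and has dimension $|k|$.
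\item The natural operations from $W$-figures to $W'$-figures are the elements of $\VV(\m_W^*)\otimes\m_{W'}$. In particular, they do not depend on the model, and the operations on states form the monoid $(\VV_r)^{r-1}$ under substitution for the generators.
\item Distinct operations differ on some polynomial law. Conversely, an operation which is defined and natural only on finite dimensional formal laws agrees, on any finite set of figures, with one of the operations in (ii).
\item Let $v$ be a state of a formal law $X$. Suppose that every state of every polynomial law is the image of $v$ under some lawful map, not necessarily unique. Then the tangent space of $X$ has dimension at least $|k|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:change}, $\rho\TT(U)\cong\TT(\rho U)$. The flow $\rho U$ is a coproduct of copies of $D_\infty$, indexed by $U(k)$. A coproduct of microlinear laws in $\I$ is microlinear, so $\TT(\rho U)$ is the corresponding coproduct of copies of $\TT(D_\infty)$. Lemma \ref{lem:cauchy} and Proposition \ref{prop:free} identify $\TT(D_\infty)$ with $\widehat{\VV_r}$, and its initial state with the generic one.

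The trees $[(cg_1,0,\dots,0);1]$, for $c\in k$, are distinct. As $k$ is infinite, induction shows that each $\B_n$ has at most $|k|$ elements. So the dimension is $|k|$.

(ii) The functor $X\mapsto X(W)$ on microlinear laws is represented by $\LL(\Spec W)$. By the Yoneda lemma the operations are the elements of $\LL(\Spec W)(W')$. By Propositions \ref{prop:change} and \ref{prop:free} this set is $\VV(\m_W^*)\otimes\m_{W'}$. Concretely, a $W$-figure at a point with tangent force algebra $V$ determines a homomorphism $h:\VV(\m_W^*)\to V$, and the operation $\omega$ sends the figure to $(h\otimes1)\omega$. Composition is therefore substitution.

(iii) Put $G=\m_W^*$. Two distinct operations $\omega$ and $\omega'$ lie in $E\otimes\m_{W'}$ for some $E$ as in Proposition \ref{prop:separate}. On the figure of $\widehat E$ given by $G\subseteq E$ their values are $\omega$ and $\omega'$, which differ.

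For the converse, finitely many $W$-figures of finite dimensional formal laws give homomorphisms $h_i:\VV(G)\to E_i$. The image $E$ of $\VV(G)$ in the product force algebra $\prod_iE_i$ is a finite dimensional subalgebra. The value of the given operation on the figure $G\to E$ lies in $E\otimes\m_{W'}$, and so lifts to some $\omega\in\VV(G)\otimes\m_{W'}$. By naturality for the projections $E\to E_i$, the operation agrees with $\omega$ on each of the given figures.

(iv) Let $V$ be the force algebra of $X$, and let $j:\VV_r\to V$ be the homomorphism determined by $v$. By hypothesis and Theorem \ref{thm:structure}, every homomorphism from $\VV_r$ to a polynomial force algebra factors through $j$. By Proposition \ref{prop:separate} these homomorphisms are jointly injective. So $j$ is injective.
\end{proof}

Part (iv) shows that no finite dimensional manifold, with any law, can serve as time for equations of order $r\geq2$. In the smooth setting we can say more.

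\begin{corollary}\label{cor:smooth}
Let $U$ be an open interval in the Cahiers topos.
\begin{enumerate}[(i)]
\item For every manifold $M$, the path $U\to\TT(U)$ of the universal motion induces a bijection $\E(M,U)\to\E(M,\TT(U))$.
\item Any two distinct figures in $\TT(U)(W)$ are separated by the lawful map associated with a solution on $U$ of a smooth equation of order $r$ on some $\R^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The Cahiers topos is the topos of sheaves on the products $M\times\Spec W$. Restriction to sheaves on manifolds has a right adjoint $Z\mapsto Z'$, with $Z'(M\times\Spec W)=Z(M)$. For every infinitesimal $S$ we have $(Z')^S\cong Z'$. So $Z'$ is microlinear, it has a unique law of each order, and every map into it from a law is lawful. The universal property of $\TT(U)$ then gives $\E(\TT(U),Z')\cong\E(U,Z')$. As $Z$ is arbitrary, $U\to\TT(U)$ restricts to an isomorphism of sheaves on manifolds.

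(ii) Figures at different instants are separated by the solution $x=t$ of $x^{(r)}=0$. Two figures at the same instant $t_0$ lie in $E\otimes\m_W$, for some $E\subseteq\VV_r$ as in Proposition \ref{prop:separate}. Multiply the polynomial $H$ constructed there by a compactly supported smooth function equal to $1$ near $\Lambda$. The Taylor series on $\Lambda$ are unchanged, so the force is still normal and the resulting homomorphism $h$ still fixes $E$. The force is now bounded, so the solution with state $g_1\delta+\dots+g_{r-1}\delta^{r-1}$ at $t_0$ exists on all of $U$. The associated lawful map is given on the formal neighbourhood of $t_0$ by $h$, and therefore separates the two figures.
\end{proof}

\end{document}
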